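\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\dg}{\,d\gamma}

\begin{document}

\title[Serrin's Problem in Gauss Space]{Non-Spherical Convex Solutions of Serrin's
Problem in Gauss Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Serrin's overdetermined problem is considered for the first Dirichlet eigenfunction of
the Ornstein--Uhlenbeck operator. Rigidity is shown to fail in every dimension $n\geq2$,
even for bounded, strictly convex, centrally symmetric domains: there are $n-1$ such
solutions besides the ball for each eigenvalue in an explicit interval $(\lambda_n,1)$.
The endpoint $1$ corresponds to self-similar flames and remains open.
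\end{abstract}

\maketitle

\section{Introduction}
Let $L=\Delta-x\cdot\nabla$ be the Ornstein--Uhlenbeck operator on $\R^n$, $n\geq2$, and
let $\Omega$ be a bounded smooth domain with boundary $\Gamma$. By Hadamard's formula,
$\Omega$ is critical for the first Dirichlet eigenvalue of $-L$ among domains of the same
Gaussian measure exactly when the overdetermined problem
\begin{equation}\label{P}
\begin{cases}
 Lu+\lambda u=0,\quad u>0&\text{in }\Omega,\\
 u=0&\text{on }\Gamma,\\
 |\nabla u|=1&\text{on }\Gamma,
\end{cases}
\end{equation}
has a solution for some $\lambda>0$. Every ball centered at the origin is such a domain.
When $L$ is replaced by the Laplacian, Serrin's theorem \cite{Se} says that there are no
solutions other than balls. The same holds in hyperbolic space and in a hemisphere
\cite{KP}, hence for convex domains in all three model geometries. The drift in $L$
obstructs the method of moving planes, and the question arises whether convex
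solutions of \eqref{P} must nevertheless be balls.

The value $\lambda=1$ has a physical meaning. In that case
$\sqrt{-2t}\,u(x/\sqrt{-2t})$ is a self-similar solution of the flame propagation model
of Caffarelli and V\'azquez \cite{CV}. Uniqueness of the ball among bounded convex
solutions with $\lambda=1$ is posed as an open problem by Liu, Munoz and Zhao \cite{LMZ}.

The purpose of this paper is to prove that convex rigidity fails for \eqref{P}. Let
$\lambda_n\in(0,1)$ be the eigenvalue of the unique ball whose radius $R$ satisfies
$\lambda R^2=n$. For \emph{every} $\lambda\in(\lambda_n,1)$ and every $k=1,\dots,n-1$, a
strictly convex solution is obtained which is invariant under $O(k)\times O(n-k)$ and is
elongated in the last $n-k$ directions (Theorem \ref{main}). The question of \cite{LMZ}
itself is not decided here. The result shows that the uniqueness asked for there is false
as soon as $\lambda$ is lowered by any small amount.

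Non-spherical solutions of overdetermined problems have been found by bifurcation in other
settings, for instance in \cite{Si,FMW}; those domains are not convex. The closest
relatives of the present result concern Gaussian perimeter, for which non-round closed
convex critical points were constructed by Chang \cite{Ch} and by Cheng, Lai and Wei
\cite{CLW}. Symmetry reduces their problem to an ordinary differential equation, whereas
\eqref{P} remains a free boundary problem in two variables. For $\lambda=1$, the ball is
known to be dynamically stable modulo symmetries \cite{BHL} and to be an isolated solution
\cite{LMZ}.

Section 2 collects some identities and moves the problem to a fixed domain by means of the
Legendre transform. Radial solutions are described in Section 3. The linearization in a
ball is computed in Section 4, where it produces a local branch of elongated solutions. The
main work is done in Section 5, in which first the short and then the long axis of an
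arbitrary elongated solution are estimated. A parity argument in Section 6 then forces the
branch to reach every $\lambda\in(\lambda_n,1)$. The idea of following a branch with the
help of a preserved sign goes back to Rabinowitz \cite{Ra}.

\section{Setup}
Write $\gamma=e^{-|x|^2/2}$, and let $d\gamma$ stand for $\gamma$ times volume or surface
measure. Solutions of \eqref{P} are understood to be smooth up to the boundary. It is
convenient to work with $v=-u$. A solution is called \emph{convex} if $\Omega$ and $v$ are
convex, and \emph{strictly convex} if also $D^2v>0$ on $\overline\Omega$.

Let $\nu$ be the outward unit normal, $K$ the Weingarten map of $\Gamma$ (positive for
balls), and $h=x\cdot\nu$. On $\Gamma$ one has $\nabla v=\nu$. Differentiating this along
$\Gamma$ shows that $D^2v$ acts as $K$ on tangent vectors, so that $D^2v\,\nu=a\nu$ for a
function $a$ on $\Gamma$. With
\[
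 H=\Delta v=x\cdot\nabla v-\lambda v
\]
it follows that $H=h=a+\operatorname{tr}K$ on $\Gamma$. In terms of the boundary operator
$B=\partial_\nu-a$, Green's formula reads
\begin{equation}\label{green}
 \int_\Omega(\varphi L\psi-\psi L\varphi)\dg=\int_\Gamma(\varphi B\psi-\psi B\varphi)\dg .
\end{equation}
If $B\varphi=0$ and $g$ is Lipschitz, an integration by parts also gives
\begin{equation}\label{ground}
 \int_\Omega|\nabla(g\varphi)|^2\dg-\int_\Gamma a\,g^2\varphi^2\dg
 =\int_\Omega\bigl(\varphi^2|\nabla g|^2-g^2\varphi L\varphi\bigr)\dg .
\end{equation}
For a unit vector $e$ put $v_e=\partial_ev$, $x_e=x\cdot e$, $\nu_e=\nu\cdot e$ and
$e^\top=e-\nu_e\nu$. Boundary identities of the following kind, and their use in preserving
convexity, are familiar from the Bernoulli problem; see \cite{DL,JS}.

\begin{lem}\label{ident}
Every solution of \eqref{P} satisfies
\begin{alignat*}{2}
 Lv_e&=(1-\lambda)v_e,&\qquad Bv_e&=0,\\
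 LH&=(2-\lambda)H,& BH&=1-\lambda,\\
 Lv_{ee}&=(2-\lambda)v_{ee},&
 Bv_{ee}&=-|Ke^\top|^2+\nu_e^2\bigl(|K|^2+1-\lambda\bigr)+2\nu_e\,\partial_{e^\top}a .
\end{alignat*}
\end{lem}
\begin{proof}
The interior equations follow from $L\partial_e=\partial_eL+\partial_e$. The first two
boundary conditions follow from $D^2v\,\nu=a\nu$ and
\begin{equation}\label{gradH}
 \nabla H=D^2v\,x+(1-\lambda)\nabla v .
\end{equation}
Let $\theta$ be tangent to $\Gamma$. Differentiating $|\nabla v|^2=1$ twice along a
geodesic of $\Gamma$, and $a=D^2v(\nu,\nu)$ once, yields
\[
 D^3v(\theta,\theta,\nu)=a\,K\theta\cdot\theta-|K\theta|^2,\qquad
 D^3v(\theta,\nu,\nu)=\partial_\theta a .
\]
This determines the tangential and the mixed entries of the matrix $B(D^2v)$. Its trace is
$BH=1-\lambda$, so that its normal entry is $|K|^2+1-\lambda$.
\end{proof}

\begin{lem}\label{strict}
A convex solution with $\lambda\leq1$ is strictly convex.
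\end{lem}
\begin{proof}
Suppose that $D^2v(x_0)e=0$. The function $v_{ee}\geq0$ is not identically zero, since $v$
is negative in $\Omega$ and vanishes at both ends of each chord. By the strong maximum
principle and Hopf's lemma, $x_0\in\Gamma$ and $Bv_{ee}(x_0)=\partial_\nu v_{ee}(x_0)<0$.
On the other hand, $Ke^\top=0$ and $\nu_ea=0$ at $x_0$. If $\nu_e\neq0$, then $x_0$ is a
minimum point of $a\geq0$ and $\partial_{e^\top}a=0$. In either case Lemma \ref{ident}
gives $Bv_{ee}(x_0)\geq0$, a contradiction.
\end{proof}

For a strictly convex solution, $\nabla v$ is a diffeomorphism of $\overline\Omega$ onto
the closed unit ball $\overline\BB$. The Legendre transform $w(p)=x\cdot p-v(x)$, where
$p=\nabla v(x)$, satisfies $D^2w>0$ and
\begin{equation}\label{W}
\begin{cases}
 F(\lambda,w):=\operatorname{tr}(D^2w)^{-1}-\lambda w-(1-\lambda)\,p\cdot\nabla w=0
 &\text{in }\BB,\\
 p\cdot\nabla w=w&\text{on }\partial\BB .
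\end{cases}
\end{equation}
Conversely, let $w\in C^{2+\alpha}(\overline\BB)$ solve \eqref{W} with $D^2w>0$ on
$\overline\BB$. It is smooth up to the boundary by elliptic regularity. Put
\[
 \Omega=\nabla w(\BB),\qquad v(x)=\max_{|p|\leq1}\bigl(x\cdot p-w(p)\bigr).
\]
The function $v(\nabla w(p))=p\cdot\nabla w-w$ increases strictly along rays and vanishes
for $|p|=1$, so $v<0$ in $\Omega$. For $x\notin\Omega$ the maximum is attained at a point
with $|p|=1$ and $x=\nabla w(p)+tp$, $t\geq0$, so $v(x)=t\geq 0$. Thus $\Omega=\{v<0\}$ is
convex, and $-v$ is a strictly convex solution of \eqref{P}.

From now on fix $k\in\{1,\dots,n-1\}$, let $m=n-k$ and $G=O(k)\times O(m)$, and write
\[
 x=(y,z),\quad p=(\xi,\eta)\ \in\R^k\times\R^m,\qquad r=|y|,\quad s=|z| .
\]
Fix $\alpha\in(0,1)$. Let $Y$ be the space of $G$-invariant functions in
$C^\alpha(\overline\BB)$, and $X$ the space of $G$-invariant functions in
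$C^{2+\alpha}(\overline\BB)$ which satisfy the boundary condition in \eqref{W}. On the open
subset of $(0,1)\times X$ where $D^2w>0$, the map $F$ is smooth with values in $Y$. By
Schauder theory, $D_wF$ is Fredholm of index zero.

A strictly convex $G$-invariant solution is called \emph{elongated} if
\begin{equation}\label{q}
 q:=\frac{v_r}{r}-\frac{v_s}{s}>0\quad\text{on }\overline\Omega .
\end{equation}
Both quotients are smooth and positive, since $v_r/r=v_{y_1}/y_1$ is an average of
$v_{y_1y_1}$, and similarly for $v_s/s$. In terms of $w$, condition \eqref{q} says that
\[
 E(w):=\frac{w_{\eta_1}}{\eta_1}-\frac{w_{\xi_1}}{\xi_1}=\frac{s}{v_s}-\frac{r}{v_r}
\]
is positive on $\overline\BB$. The operator $E:X\to C(\overline\BB)$ is linear and bounded,
and it annihilates radial functions.

\section{Radial Solutions}
Let $\BB_R$ be the ball of radius $R$ about the origin. Its first eigenfunction is radial
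and, after normalization, solves \eqref{P}.

\begin{thm}\label{radial}
For each $\lambda\in(0,1]$ there is exactly one radial solution on a ball. It is strictly
convex and depends smoothly on $\lambda$, as does its radius $R(\lambda)$. The function
$\lambda R(\lambda)^2-n$ has exactly one zero $\lambda_n$ in $(0,1]$. This zero is simple,
and $\lambda_n<1$.
\end{thm}
\begin{proof}
With $t=|x|$, the equation reads $(t^{n-1}\gamma v')'=\lambda t^{n-1}\gamma u>0$. Hence
$v'>0$ for $t>0$, and $v''(0)>0$. If $\lambda\leq1$, differentiation gives
\[
 (t^{n-1}\gamma v'')'=t^{n-1}\gamma\Bigl(\frac{n-1}{t^2}+1-\lambda\Bigr)v'>0 ,
\]
so that $v''>0$ as well.

Next regard $\lambda$ as a function of $R\in(0,\infty)$. By scaling, $\lambda R^2$ is the
first Dirichlet eigenvalue of $-\Delta+R^2x\cdot\nabla$ on $\BB$. If $U$ is the
corresponding eigenfunction, normalized in $L^2(e^{-R^2|x|^2/2}dx)$, then
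\[
 \frac{d(\lambda R^2)}{d(R^2)}=\int_\BB U\,(x\cdot\nabla U)\,e^{-R^2|x|^2/2}\,dx<0 .
\]
In particular $d\lambda/dR<0$. The test function $\min\{1,R-|x|\}$ shows that
$\lambda R^2\to0$ as $R\to\infty$. Finally, $n-|x|^2$ is the eigenfunction for
$R=\sqrt n$, with $\lambda=2$. Therefore $R(1)^2>n$, and all claims follow.
\end{proof}

\begin{rem}\rm
The radial solution is a multiple of Kummer's function
$M(-\frac\lambda2,\frac n2,\frac{|x|^2}2)$. Thus $\lambda_n$ is the root in $(0,1)$ of
$M(-\frac\lambda2,\frac n2,\frac{n}{2\lambda})=0$. For example, $\lambda_2<2/5$.
\end{rem}

\section{Linearization}
Denote the Legendre transform of the radial solution by $w_\lambda$, and put
$T_\lambda=D_wF(\lambda,w_\lambda)$. If $\psi=\varphi\circ\nabla v$, the chain rule and
Lemma \ref{ident} give
\begin{equation}\label{conj}
 (T_\lambda\varphi)\circ\nabla v=-(L+\lambda)\psi,\qquad
 a\,(p\cdot\nabla\varphi-\varphi)\circ\nabla v=B\psi .
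\end{equation}
The kernel of $T_\lambda$ in $X$ can therefore be found by separation of variables in
$\BB_R$. The $G$-invariant spherical harmonics form a line in each even degree $d$, and
there are none of odd degree. For $d=2$ the line is spanned by
\[
 P(p)=\frac{|\eta|^2}{m}-\frac{|\xi|^2}{k}.
\]
The radial factor in degree $d$ is the solution $f_d$, regular at $0$ and unique up to a
multiple, of
\[
 f''+\Bigl(\frac{n-1}{t}-t\Bigr)f'-\frac{d(d+n-2)}{t^2}f+\lambda f=0 .
\]
For $d=0$ it is $v$, and $Bv=1\neq0$. For $d\geq2$ it has no zero in $(0,R]$, because
$\lambda$ is the first Dirichlet eigenvalue of $\BB_R$; it is taken positive. For $d>2$ the
function $t^{n-1}\gamma(f_d'f_2-f_2'f_d)$ then increases strictly from $0$, whence
\begin{equation}\label{order}
 \frac{Bf_d}{f_d(R)}>\frac{Bf_2}{f_2(R)}\quad\text{for }d>2 .
\end{equation}

The factor $f_2$ is explicit. For any solution of \eqref{P}, radial or not, the function
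\begin{equation}\label{S}
 S=y_1v_{z_1}-v_{y_1z_1}
\end{equation}
satisfies $(L+\lambda)S=0$, since $L+\lambda$ maps both $y_1v_{z_1}$ and $v_{y_1z_1}$ to
$2v_{y_1z_1}$. In the radial case $S=f_2(t)\,y_1z_1/t^2$ with $f_2=nv'/t+\lambda v$. For
$\lambda=1$ this function is used in \cite{LMZ}. As $v(R)=0$, $v'(R)=1$ and $v''(R)=a$,
\begin{equation}\label{Bf2}
 Bf_2=\lambda-\frac{n}{R^2},\qquad
 BS=\Bigl(\lambda-\frac{n}{R^2}\Bigr)\nu_{y_1}\nu_{z_1}.
\end{equation}
Let $\varphi_\lambda$ be defined by $\varphi_\lambda\circ\nabla v=f_2(|x|)P(x/|x|)$. It is
the product of $P$ with a smooth positive radial function, so that
\begin{equation}\label{Epos}
 E(\varphi_\lambda)>0\quad\text{on }\overline\BB .
\end{equation}

\begin{thm}\label{kernel}
The kernel of $T_{\lambda_n}:X\to Y$ is spanned by $\varphi_*=\varphi_{\lambda_n}$, and
$(\partial_\lambda T_\lambda)|_{\lambda=\lambda_n}\varphi_*$ does not belong to
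$T_{\lambda_n}X$.
\end{thm}
\begin{proof}
The first claim follows from \eqref{conj}, \eqref{order} and \eqref{Bf2}. For all $\lambda$
one has $T_\lambda\varphi_\lambda=0$ in $\BB$, and
\[
 p\cdot\nabla\varphi_\lambda-\varphi_\lambda=\beta(\lambda)P\quad\text{on }\partial\BB,
 \qquad \beta=\frac1a\Bigl(\lambda-\frac n{R^2}\Bigr).
\]
Since $p\cdot\nabla P-P=P$, the function $\varphi_\lambda-\beta P$ lies in $X$, and
$T_\lambda(\varphi_\lambda-\beta P)=-\beta\,T_\lambda P$. Differentiation at $\lambda_n$
shows that
\[
 (\partial_\lambda T_\lambda)|_{\lambda=\lambda_n}\varphi_*
 +\beta'(\lambda_n)\,T_{\lambda_n}P\in T_{\lambda_n}X ,
\]
where $\beta'(\lambda_n)\neq0$ by Theorem \ref{radial}. Suppose that
$T_{\lambda_n}P=T_{\lambda_n}\varphi$ with $\varphi\in X$. Then the degree two component of
$P-\varphi$ is a multiple of $\varphi_*$ and lies in $X$. This would give $P\in X$, which
is false.
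\end{proof}

The construction of Crandall and Rabinowitz \cite{CR} now applies. Let $X_0$ be a closed
complement of $\R\varphi_*$ in $X$. The map
\begin{equation}\label{CRmap}
 (\tau,\lambda,\zeta)\mapsto\tau^{-1}F\bigl(\lambda,w_\lambda+\tau(\varphi_*+\zeta)\bigr),
 \qquad \zeta\in X_0,
\end{equation}
extends smoothly to $\tau=0$, and its derivative in $(\lambda,\zeta)$ is invertible at
$(0,\lambda_n,0)$. Near the point $b_*=(\lambda_n,w_{\lambda_n})$, the zeros of $F$ are
exactly the radial solutions and a smooth arc
\begin{equation}\label{arc}
 b(\tau)=\bigl(\lambda(\tau),\,w_{\lambda(\tau)}+\tau(\varphi_*+\zeta(\tau))\bigr),
 \qquad\lambda(0)=\lambda_n,\quad\zeta(0)=0 .
\end{equation}
By \eqref{Epos}, the elongated solutions near $b_*$ are precisely the $b(\tau)$ with
$\tau>0$.

\section{A Priori Estimates}
Throughout this section $v$ is an elongated solution with $\lambda<1$, and $c,C$ are
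positive constants which depend only on $n$. The boundary is described by $r=\rho(s)$,
$0\leq s\leq D$, with $\rho$ concave and decreasing, $\rho(0)=R$ and $\rho(D)=0$. Write
$\nu_r=v_r$ and $\nu_s=v_s$ for the two components of the normal. Then $\nu_s$ increases
with $s$, and concavity gives
\begin{equation}\label{conc}
 \rho(s)\geq R\Bigl(1-\frac sD\Bigr),\qquad
 \frac{R-\rho(s)}{s}\leq\frac{\nu_s}{\nu_r}=-\rho'(s)\leq\frac{R}{D-s}.
\end{equation}
The arclength derivative of $|x|^2/2$ along the profile is $s\nu_r-r\nu_s=rsq$. Thus
\emph{$|x|$ increases strictly with $s$ on $\Gamma$}, and
\[
 \BB_R\subset\Omega\subset\BB_D\cap\{r<R\}.
\]
Moreover,
\begin{equation}\label{basic}
 |\nabla v|\leq1,\qquad u\leq R,\qquad 0<D^2v\leq H\leq2D,\qquad 0<a\leq h .
\end{equation}
The function $1-y_1^2$ is a positive eigenfunction with eigenvalue $2$ in the slab
$|y_1|<1$. Hence $\Omega$ is not contained in that slab, and $R>1$.

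The sign of $q$ enters through the rotation fields
\[
 J_{ij}=z_jv_{y_i}-y_iv_{z_j}=y_iz_j\,q ,
\]
which satisfy $(L+\lambda)J_{ij}=0$ and $BJ_{ij}=0$ by Lemma \ref{ident}. Two further
formulas are needed. Taking $\varphi=v_e$ in \eqref{ground} gives
\begin{equation}\label{energy}
 \int_\Omega\bigl(|\nabla(gv_e)|^2+(1-\lambda)g^2v_e^2\bigr)\dg
 =\int_\Omega v_e^2|\nabla g|^2\dg+\int_\Gamma a\,g^2\nu_e^2\dg .
\end{equation}
Expanding $\int_\Omega|\nabla f-xf/2|^2\dg\geq0$, integrating by parts and using $h>0$
gives
\begin{equation}\label{heis}
 \int_\Omega|x|^2f^2\dg\leq\int_\Omega\bigl(4|\nabla f|^2+2nf^2\bigr)\dg .
\end{equation}

\begin{lem}\label{two}
One has
\begin{gather}
 \int_\Omega r^2v_s^2\dg\leq k\int_\Omega v_s^2\dg,\label{hardy}\\
 (1-\lambda)^2\int_\Gamma s\,\nu_s\dg\leq(n+2)\int_\Gamma h\,\nu_s^2\dg .\label{poho}
\end{gather}
\end{lem}
\begin{proof}
The function $f=y_iv_{z_j}$ can also be written as $gJ_{ij}$, where $g=v_s/(sq)$ is smooth.
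Applying \eqref{ground} to both factorizations yields
\[
 \int_\Omega\bigl(v_{z_j}^2-(1-\lambda)f^2\bigr)\dg
 =\int_\Omega\bigl(J_{ij}^2|\nabla g|^2+\lambda f^2\bigr)\dg .
\]
Hence $\int_\Omega f^2\dg\leq\int_\Omega v_{z_j}^2\dg$, and summation over $i$ and $j$
proves \eqref{hardy}.

By Lemma \ref{ident},
\[
 L(x_eH)=(1-\lambda)x_eH+2\partial_eH,\qquad B(x_eH)=h\nu_e+(1-\lambda)x_e .
\]
Formula \eqref{green} for $v_e$ and $x_eH$ therefore reads
\[
 2\int_\Omega v_e\,\partial_eH\dg=\int_\Gamma\bigl(h\nu_e^2+(1-\lambda)x_e\nu_e\bigr)\dg .
\]
By \eqref{gradH}, $2v_e\partial_eH=x\cdot\nabla(v_e^2)+2(1-\lambda)v_e^2$. After an
integration by parts the terms $h\nu_e^2$ cancel, leaving
\[
 (1-\lambda)\int_\Gamma x_e\nu_e\dg=\int_\Omega\bigl(|x|^2-n+2-2\lambda\bigr)v_e^2\dg .
\]
By \eqref{heis}, and by \eqref{energy} with $g=1$, the right-hand side is at most
\[
 \int_\Omega\bigl(4|\nabla v_e|^2+(n+2)v_e^2\bigr)\dg
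 \leq\frac{n+2}{1-\lambda}\int_\Gamma a\,\nu_e^2\dg .
\]
Since $a\leq h$, summation over the $z$-directions gives \eqref{poho}.
\end{proof}

Inequality \eqref{hardy} confines the measure $v_s^2\dg$ to a neighborhood of $\{y=0\}$.
This turns out to be impossible in a wide domain.

\begin{prop}\label{short}
There is $R_0=R_0(n)$ such that $R\leq R_0$.
\end{prop}
\begin{proof}
Suppose that $R$ is large. Then $D\geq R$ is large, and $\lambda\leq1/2$ because
$\BB_R\subset\Omega$. Let $N=\int_\Omega v_s^2\dg$ and $r_0=\max\{2\sqrt k,8\}$. By
\eqref{hardy}, the region $\{r\geq r_0\}$ contributes at most $N/4$ to $N$.

Let $\chi(r)$ be the piecewise linear cut-off which equals $1$ for $r\leq r_0$ and $0$ for
$r\geq2r_0$. Let $\tilde\chi(s)$ be the one which equals $1$ for $s\leq D/4$ and $0$ for
$s\geq D/2$. By \eqref{conc}, $g=\chi\tilde\chi$ vanishes on $\Gamma$, and
$|\nabla g|^2\leq1/8$. Hence \eqref{energy}, summed over the $z$-directions, shows that
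$\{r\leq r_0,\ s\leq D/4\}$ also contributes at most $N/4$. On the remaining region
$|x|\geq D/4$ and $\chi=1$. Using \eqref{heis}, and \eqref{energy} with $g=\chi$, one finds
\[
 \frac N2\leq\frac{16}{D^2}\int_\Omega|x|^2\chi^2v_s^2\dg
 \leq\frac{C}{D^2}\Bigl(N+\int_{\Gamma\cap\{r\leq2r_0\}}h\dg\Bigr).
\]
The term containing $N$ on the right can be absorbed. The unweighted integral of $h$ over
$\Gamma\cap\{r\leq2r_0\}$ is $n$ times the volume of the cone over this set, which is at
most $CD^m$. For $2r_0\leq M\leq R$, let $\gamma_M$ be the value of $\gamma$ on
$\Gamma\cap\{r=M\}$. Since $\gamma$ increases with $r$ on $\Gamma$, it follows from
\eqref{hardy} that
\begin{equation}\label{upper}
 \int_\Omega r^2v_s^2\dg\leq kN\leq C_0D^{m-2}\gamma_M ,
\end{equation}
with $C_0=C_0(n)$ independent of $M$.

Assume that $R\geq6M$, and write the boundary as $s=\sigma(r)$. For $r\leq3M$,
\eqref{conc} gives $\sigma(r)\geq D/2$ and $\nu_s\geq1/D$. There are two cases.

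First let $\nu_s\geq1/2$ at $r=2M$. Then $\nu_s\geq1/2$ for $M\leq r\leq2M$. For these $r$
and $\sigma(r)-1/(8D)\leq s\leq\sigma(r)$, one has $\gamma\geq\gamma_M$ and, by
\eqref{basic}, $v_s\geq1/4$. Therefore
\[
 \int_\Omega r^2v_s^2\dg\geq cM^{k+2}D^{m-2}\gamma_M .
\]
Fix $M=M(n)$ so large that this contradicts \eqref{upper}.

Now let $\nu_s<1/2$ at $r=2M$. Then $\sigma'\leq-1$ on $[2M,3M]$, so that
$\sigma(r)^2\leq\sigma(2M)^2-MD/2$ for $5M/2\leq r\leq3M$. For these $r$ and
$\sigma(r)-1/(4D^2)\leq s\leq\sigma(r)$, one has $v_s\geq1/(2D)$ and
$\gamma\geq e^{MD/4-3M^2}\gamma_M$. Therefore
\[
 \int_\Omega r^2v_s^2\dg\geq cD^{m-5}e^{MD/4-3M^2}\gamma_M .
\]
This contradicts \eqref{upper} once $R$, and with it $D$, is large enough.
\end{proof}

The long axis is controlled by \eqref{poho}. On a domain close to a cylinder, its left-hand
side is linear and its right-hand side is quadratic in the small quantity $\nu_s$. The ends
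of the domain, where $\nu_s$ is not small, require a separate argument.

\begin{prop}\label{long}
One has $D\leq C(1-\lambda)^{-2}$.
\end{prop}
\begin{proof}
Recall that $1<R\leq R_0$. It may be assumed that $D$ exceeds any given constant depending
on $n$. The first step is to find $\delta=\delta(n)\in(0,1/4)$ such that
\begin{equation}\label{tilt}
 \nu_s\geq\frac1{4D}\quad\text{at }s=(1-\delta)D .
\end{equation}
Let $s_1=(1-2\delta)D$ and $s_2=(1-\delta)D$, and suppose that \eqref{tilt} fails. On
$[0,s_2]$ one then has $\nu_r\geq3/4$ and $-\rho'\leq1/(2D)$. Hence $\rho(s_1)\geq1/2$ and
$\rho(s_1)-\rho(s_2)\leq\delta/2$. Convexity of $v$ between a point $(r,s_1)$ of
$\overline\Omega$ and the boundary point $(\rho(s_2),s_2)$ gives
\[
 \delta D\,v_s\leq u+v_r\bigl(r-\rho(s_2)\bigr)\leq u+\delta/2\quad\text{at }(r,s_1).
\]
On the slice $s=s_1$, with $t=\rho(s_1)-r\geq u$, it follows that
\[
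 v_{rr}\leq H=rv_r+sv_s+\lambda u\leq3R_0+t/\delta .
\]
If $\delta$ is small, this implies $v_r\geq1/2$ for $t\leq\sqrt\delta/2$. Since $u$
decreases in $r$, one obtains $u(r,s_1)\geq\sqrt\delta/4$ for $r\leq1/4$.

Now integrate $\Delta v\geq sv_s\geq0$ over $\Omega'=\Omega\cap\{s>s_1\}$ with respect to
Lebesgue measure. The outward flux of $\nabla v$ is nonpositive on $\{s=s_1\}$ and equals
$1$ on $\Gamma$. Thus
\[
 c\sqrt\delta\,D^m\leq\int_{\Omega'}sv_s\,dx\leq\int_{\Omega'}\Delta v\,dx
 \leq\bigl|\Gamma\cap\{s>s_1\}\bigr|\leq CD^{m-1}(\delta D+1).
\]
This is false if $\delta$ is fixed small enough and $D$ is large. So \eqref{tilt} holds.

Let $I=\int_\Gamma s\nu_s\dg$. For $(1-\delta)D\leq s\leq(1-\frac34\delta)D$, one has
$s\nu_s\geq1/8$ by \eqref{tilt} and $\frac34\delta\leq\rho\leq R_0$ by \eqref{conc}. Hence
$I\geq c\,e^{-(1-3\delta/4)^2D^2/2}$. With $s_3=(1-\frac12\delta)D$ and $D$ large,
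\[
 \int_{\Gamma\cap\{s>s_3\}}h\nu_s^2\dg\leq CD^ne^{-s_3^2/2}\leq\frac ID .
\]
For $s\leq s_3$, \eqref{conc} gives $\nu_s\leq C/D$ and $h\leq R+s\nu_s\leq C$. Furthermore
$\int_\Gamma\nu_s\dg\leq CI$, because $\nu_s$ increases with $s$ and the parts $\{s\leq1\}$
and $\{1\leq s\leq2\}$ of $\Gamma$ have comparable measure. Altogether
$\int_\Gamma h\nu_s^2\dg\leq CI/D$, and \eqref{poho} yields $(1-\lambda)^2\leq C/D$.
\end{proof}

\section{Global Analysis}
The bounds just obtained give compactness, and the possible limits can be identified.

\begin{prop}\label{compact}
Consider a sequence of elongated solutions with $\lambda<1$ and with $D$ bounded. A
subsequence converges to a strictly convex solution with $\lambda\in(0,1]$, in the sense
that the eigenvalues converge and the Legendre transforms converge in
$C^\infty(\overline\BB)$. The limit is either elongated or equal to $b_*$.
\end{prop}
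\begin{proof}
The domains contain $\BB$ and lie in a fixed ball, so the eigenvalues stay away from $0$.
By \eqref{basic}, $D^2v$ and the curvatures of $\Gamma$ are uniformly bounded.

Uniform bounds for all higher derivatives follow from the partial hodograph transform
\cite{KN}. Near a boundary point with normal $e_n$, write $x_n=\Phi(x',t)$, where $t=v(x)$.
Then $\Phi$ is bounded in $C^2$ on a half-ball of fixed size. It solves a uniformly
elliptic quasilinear equation, with the condition $\Phi_t=(1+|\nabla'\Phi|^2)^{1/2}$ on
$t=0$. Each tangential derivative of $\Phi$ solves a linear equation with Lipschitz
principal coefficients and bounded right-hand side, under an oblique condition with
Lipschitz coefficients. The $W^{2,p}$ estimate bounds these derivatives in $C^{1+\alpha}$,
and the equation then bounds $\Phi_{tt}$ in $C^\alpha$. Schauder estimates give all further
bounds (see \cite{Li} for both estimates).

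A subsequence therefore converges smoothly to a convex solution. This solution is strictly
convex by Lemma \ref{strict}, so the Legendre transforms converge smoothly too.

In the limit $q\geq0$. The equations for $J_{11}=y_1z_1q$ become
\begin{gather*}
 q_{rr}+\Bigl(\frac{k+1}{r}-r\Bigr)q_r+q_{ss}+\Bigl(\frac{m+1}{s}-s\Bigr)q_s=(2-\lambda)q
 \quad\text{in }\Omega,\\
 \partial_\nu q=\Bigl(a-\frac{\nu_r}{r}-\frac{\nu_s}{s}\Bigr)q\quad\text{on }\Gamma .
\end{gather*}
This is a regular Robin problem on the domain in $\R^{k+2}\times\R^{m+2}$ which has the same
profile as $\Omega$. By the strong maximum principle and Hopf's lemma, either $q>0$ on
$\overline\Omega$ or $q\equiv0$.

In the second case the limit is radial. For each member of the sequence, \eqref{green}
applied to $J_{11}$ and to the function $S$ of \eqref{S} gives
\[
 \int_\Gamma q\,y_1z_1\,BS\dg=0 .
\]
Regard $BS$ as a function on the unit sphere by means of the Gauss map. It is odd in
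$\nu_{y_1}$ and in $\nu_{z_1}$, so that $BS/(\nu_{y_1}\nu_{z_1})$ is continuous. This
quotient vanishes somewhere, since $q\,y_1z_1\nu_{y_1}\nu_{z_1}>0$ almost everywhere. By
smooth convergence and \eqref{Bf2}, it converges uniformly to the constant
$\lambda-n/R^2$. Hence $\lambda=\lambda_n$, and the limit is $b_*$.
\end{proof}

The main result can now be proved.

\begin{thm}\label{main}
Let $n\geq2$ and $\lambda_n<\lambda<1$. For each $k\in\{1,\dots,n-1\}$, problem \eqref{P}
has a solution $u$ on a bounded smooth domain $\Omega_k$ such that
\begin{enumerate}
\item[(i)] $\Omega_k$ is convex with positive principal curvatures, and $D^2u<0$ on
$\overline{\Omega_k}$;
\item[(ii)] $\Omega_k$ is invariant under $O(k)\times O(n-k)$;
\item[(iii)] $|x|$ is a strictly increasing function of $|z|$ on $\partial\Omega_k$.
\end{enumerate}
The inradius of $\Omega_k$ lies in $(1,R_0(n)]$, and its diameter is at most
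$C(n)(1-\lambda)^{-2}$. None of the domains $\Omega_1,\dots,\Omega_{n-1}$ is a ball, and no
two of them are congruent.
\end{thm}
\begin{proof}
It suffices to produce an elongated solution for each $k$. Properties (i)--(iii) and the
bounds then follow from Section 5. The boundary points nearest to the center of symmetry
span a space of dimension $k$, which gives the last assertion.

Fix $\lambda_0\in(\lambda_n,1)$ and suppose that there is no elongated solution with
$\lambda=\lambda_0$. Let $Z$ be the zero set of $F$ in the open set
\[
 \mathcal U=\bigl\{(\lambda,w)\in(0,\lambda_0)\times X:\ D^2w>0\text{ and }E(w)>0
 \text{ on }\overline\BB\bigr\}.
\]
By Propositions \ref{long} and \ref{compact}, $Z\cup\{b_*\}$ is compact.

Near $b_*$, use the coordinates $(\lambda,\tau,\omega)$ given by
$w=w_\lambda+\tau\varphi_*+\omega$ with $\omega\in X_0$. Consider the box
\[
 \mathcal N=\bigl\{|\lambda-\lambda_n|<\varepsilon_0,\ \|\omega\|<\varepsilon_0,\
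 |\tau|<\varepsilon\bigr\},
\]
where $\varepsilon_0$ is small and $\varepsilon$ is much smaller. By \eqref{arc},
$Z\cap\overline{\mathcal N}=\{b(\tau):0<\tau\leq\varepsilon\}$. The set
$Z'=Z\setminus\mathcal N$ is compact. It meets $\overline{\mathcal N}$ only in
$b(\varepsilon)$, which is an interior point of the face $\{\tau=\varepsilon\}$. By
\eqref{CRmap}, the derivative of $F$ along this face is invertible at $b(\varepsilon)$.

The rest is a finite-dimensional form of Smale's degree modulo two \cite{Sm}. The full
derivative $DF$ is Fredholm of index one. Since $Z'$ is compact, there is a nonzero
finite-dimensional subspace $V\subset Y$ with $V+\operatorname{im}DF=Y$ on a neighborhood
of $Z'$. After shrinking this neighborhood, the part of $F^{-1}(V)\setminus\mathcal N$ in
it is a smooth manifold $\mathcal M$ of dimension $\dim V+1$, whose boundary lies in the
face $\{\tau=\varepsilon\}$ near $b(\varepsilon)$. The zero set of $F:\mathcal M\to V$ is
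$Z'$.

Choose a relatively compact open neighborhood $\mathcal M'$ of $Z'$ in $\mathcal M$ such
that $F$ maps $\mathcal M'\cap\partial\mathcal M$ diffeomorphically onto a neighborhood of
$0$ in $V$. On the compact set $\overline{\mathcal M'}\setminus\mathcal M'$, the map $F$
stays away from $0$. By Sard's theorem there are regular values arbitrarily close to $0$.
The preimage in $\mathcal M'$ of a sufficiently small one is a compact one-dimensional
manifold with exactly one boundary point. No such manifold exists, and this contradiction
completes the proof.
\end{proof}

\begin{rem}\rm
Proposition \ref{compact} also describes what can happen to $\Omega_k$ as
$\lambda\uparrow1$. If the diameters stay bounded along a sequence, a subsequence converges
to an elongated solution with $\lambda=1$, and the question of \cite{LMZ} has a negative
answer. Otherwise the domains become infinitely long while their inradii stay bounded. It is
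not determined here which of the two occurs. If the ball is the only bounded convex
self-similar flame, then the bound of Proposition \ref{long} cannot be made uniform as
$\lambda\uparrow1$.
\end{rem}

\end{document}
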